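\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
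\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\At}{At}

\title{Large Fields and Prescribed Singularities in Differential Galois Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a differential embedding problem over the function field of a curve over any large field of characteristic zero has a proper solution if and only if its underlying torsor lifts, and that no new irregular singular points are needed. In particular, split problems are solvable whatever the transcendence degree of the constants. Over an arbitrary field of constants of characteristic zero, we give a necessary and sufficient condition for a solution to exist whose singular points lie in a prescribed non-empty finite set.
\end{abstract}

\maketitle

\section*{Introduction}

A field $k$ is \emph{large} if the set of rational points on each smooth $k$-curve is empty or infinite. Pop \cite{Pop} proved that finite split embedding problems over function fields of curves over such fields are solvable. Bachmayr, Harbater, Hartmann and Pop \cite[Thm.~4.4]{BHHP} obtained a differential analog: split differential embedding problems over $k(x)$ have proper solutions, provided that $k$ is large and has infinite transcendence degree over $\Q$. Feng and Wibmer \cite{FW} removed the last hypothesis for algebraically closed $k$. These results leave out many of the large fields that occur in number theory, such as the real algebraic numbers, the algebraic $p$-adic numbers, and the totally real numbers.

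Here we treat all large fields of characteristic zero, all curves, and all embedding problems. Let $C$ be a smooth projective geometrically connected curve of genus $g$ over a field $k$ of characteristic zero, and equip $F=k(C)$ with a non-zero $k$-derivation. A \emph{differential embedding problem} $(G\to H,S)$ is given by a surjection of linear algebraic $k$-groups, with kernel $N$, and a Picard-Vessiot ring $S/F$ with group $H$. It is \emph{split} if $G\to H$ has a section. A \emph{proper solution} is a Picard-Vessiot ring $R/F$ with group $G$, together with an $H$-equivariant differential $F$-isomorphism $R^N\cong S$. If there is one, then the $H$-torsor $Y=\Spec(S)$ has a \emph{lift}, i.e., a $G$-torsor $X$ with an isomorphism $X/N\cong Y$. This condition does not involve the derivation, and over a large field it is the only obstruction (see Theorem~\ref{main}):

\begin{introthm}\label{A}
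Let $k$ be a large field of characteristic zero. A differential embedding problem $(G\to H,S)$ over $F$ has a proper solution if and only if $\Spec(S)$ lifts to a $G$-torsor over $F$. In particular, every split problem has a proper solution. The solution can be chosen to have no irregular singular points other than those of $S$.
\end{introthm}

Thus every linear algebraic group over such a field $k$ is the differential Galois group of a regular singular equation over $k(x)$ (Corollary~\ref{cor inverse}).

We also determine when a solution with prescribed singular points exists, and for this $k$ need not be large. Let $U\subset C$ be a non-empty affine open subset, and let $r\geq 1$ be the number of geometric points of $C\smallsetminus U$. Write $\fn=\Lie(N)$, and use a bar for base change to an algebraic closure $\bar k$ of $k$. A torsor $X$ is \emph{geometrically connected} if $\bar X=X\times_k\bar k$ is connected. We prove the following (see Theorem~\ref{thm sing}):

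\begin{introthm}\label{B}
Let $k$ be any field of characteristic zero, and let $(G\to H,S)$ be a differential embedding problem over $F$ such that $S$ is nonsingular on $U$. There is a proper solution that is nonsingular on $U$ if and only if
\begin{enumerate}
\item the $H$-torsor over $U$ defined by $S$ has a geometrically connected lift over $U$, and
\item each simple quotient $W$ of the $\bar G$-module $\bar\fn/[\bar\fn,\bar\fn]$ satisfies
\begin{equation}\label{ineq}
\dim H^1(\bar G,W)-\dim W^{\bar G}\ \leq\ (2g-2+r)\dim W+\Irr(W).
\end{equation}
\end{enumerate}
In that case one new irregular singular point suffices, and it can be placed at any closed point of $C\smallsetminus U$.
\end{introthm}

Here $\Irr(W)\geq0$ is the total irregularity of a differential module attached to $W$; it depends only on $W$ and the embedding problem (Section~\ref{sec sing}). For split problems with connected kernel, condition (a) is automatic. If moreover the kernel is generated by tori, then no new singular point is needed at all, even for $k=\Q$ (Corollary~\ref{cor connected}).

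For $k=\mathbb C$ and $H=1$, the groups that occur on $U$ were determined by Ramis by analytic methods (see \cite[Ch.~11]{vdPS}). Over algebraically closed $k$, Mitschi and Singer \cite{MS} realized connected groups over $k(x)$ with few singular points, Hartmann \cite{Hart} realized all groups, and Oberlies \cite{Ob} studied connected embedding problems. Again for algebraically closed $k$, Serafini and Wibmer \cite{SW} and Bell and Wibmer \cite{BW} solved the regular singular inverse problem and regular singular embedding problems over $k(x)$; the latter paper mentions large fields as a further case to be studied. Those two papers fix the singular set and allow no irregular point at the same time, which our theorems do not do.

One would like to drop largeness from Theorem~\ref{A} as well. We do not achieve this, but we show that what remains is a question about finite groups. For any given $k$, the conclusion of Theorem~\ref{A} holds over $k(x)$ if and only if every finite split embedding problem over $k(x)$ has a regular solution (Corollary~\ref{cor equiv}). The latter is a conjecture of D\`ebes and Deschamps \cite{DD}, which contains the regular inverse Galois problem.

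The proofs in \cite{BHHP} and \cite{FW} specialize a solution obtained by patching over a bigger field of constants. We instead choose the torsor first, and then construct a connection on it directly over $k$. The main step is Proposition~\ref{key}: if $h$ is a semisimple endomorphism of a differential module, then for suitable differential forms $\eta$, every subspace stable under $\nabla+\eta h$ is stable under $\nabla$ and $h$ separately. Its proof scales $\eta$ to keep certain sums of exponents from being integers, a device that appears in another form in \cite{MS}. We combine this with local tori, in the spirit of Ramis's exponential torus. Unipotent kernels are reduced to abelian ones as in Kovacic's work \cite{Kov}, and are then handled by a dimension count.

Section~\ref{sec large} derives the existence of geometrically connected lifts from Pop's theorem. Section~\ref{sec PV} collects facts on Picard-Vessiot rings and connections. Section~\ref{sec tori} treats kernels generated by tori. Theorems~\ref{B} and~\ref{A} are proven in Sections~\ref{sec sing} and~\ref{sec main}, respectively. The notation above stays in force throughout, and points of curves are closed points.

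\section{Connected torsors over large fields}\label{sec large}

In this section we replace an arbitrary lift of a torsor by a geometrically connected one. This is the only place where largeness is used.

Let $F^a$ be an algebraic closure of $\bar F=F\otimes_k\bar k$, and put $\Gamma=\Gal(F^a/F)$ and $\Delta=\Gal(F^a/\bar F)$. A \emph{finite split embedding problem} over $F$ consists of a continuous surjection $\alpha\colon\Gamma\to\Lambda$ onto a finite group and an action of $\Lambda$ on a finite group $\Phi$. A \emph{regular solution} is a continuous homomorphism $\psi\colon\Gamma\to\Phi\rtimes\Lambda$ that lifts $\alpha$ and satisfies $\psi(\Delta\cap\ker\alpha)=\Phi$. We say that $F$ has \emph{property} (R) if all such problems have regular solutions.

\begin{thm}[{\cite[Main Theorem~A]{Pop}; see also \cite[Section~4]{HS}}]\label{pop}
If $k$ is large, then $F$ has property {\rm(R)}.
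\end{thm}

A point $y\in X(F^a)$ of a $G$-torsor $X$ over $F$ defines a cocycle $c\colon\Gamma\to G(F^a)$ by $\sigma(y)=yc_\sigma$. The group $\Delta$ acts trivially on $\pi_0(G):=(G/G^0)(\bar k)$, so $c$ induces a homomorphism $\Delta\to\pi_0(G)$. It is surjective if and only if $X$ is geometrically connected.

\begin{prop}\label{connected lift}
Suppose that $F$ has property {\rm(R)}. If a geometrically connected $H$-torsor $Y$ over $F$ has a lift to $G$, then it has a geometrically connected lift.
\end{prop}

\begin{proof}
Let $c$ be the cocycle of a lift. The action $\sigma*n=c_\sigma\sigma(n)c_\sigma^{-1}$ on $N(F^a)$ defines an $F$-form of $N$. Every algebraic group over $F$ has a finite $F$-subgroup meeting all of its geometric components (Borel--Serre; see \cite[Thm.~1.1]{Brion}). So there is a finite $*$-stable subgroup $\Phi\subseteq N(F^a)$ that maps onto $\pi_0(N)$.

Choose a finite quotient $\alpha\colon\Gamma\to\Lambda$ such that $\ker\alpha$ acts trivially on $\Phi$ and $c=1$ on $\ker\alpha$. Let $\sigma\mapsto(b_\sigma,\alpha(\sigma))$ be a regular solution for $\Phi\rtimes\Lambda$. Then $b_{\sigma\tau}=b_\sigma(\sigma*b_\tau)$, so $c'_\sigma=b_\sigma c_\sigma$ is a cocycle in $G(F^a)$. It has the same image in $H$ as $c$, and thus defines a lift of $Y$. Since $c'(\Delta\cap\ker\alpha)=\Phi$, the image of $\Delta$ in $\pi_0(G)$ contains the image of $\pi_0(N)$. It also maps onto $\pi_0(H)$, because $Y$ is geometrically connected. Hence it equals $\pi_0(G)$.
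\end{proof}

For rational function fields there is a converse, which will be used in Corollary~\ref{cor equiv}.

\begin{prop}\label{converse}
Suppose that for each split surjection $G\to H$ of finite $k$-group schemes, every geometrically connected $H$-torsor over $k(x)$ has a geometrically connected lift. Then $k(x)$ has property {\rm(R)}.
\end{prop}

\begin{proof}
The action of $\Gal(\bar k/k)$ on the coefficients of Puiseux series in $x$ gives a continuous section $s$ of $\Gamma\to\Gal(\bar k/k)$. Given $\alpha\colon\Gamma\to\Lambda$ and $\Phi$, put $\beta_\sigma=\alpha(s(\sigma|_{\bar k}))$. The groups $H=\alpha(\Delta)$ and $G=\Phi\rtimes H$ are normalized by $\Lambda$. Letting $\sigma$ act by conjugation by $\beta_\sigma$ turns $G\to H$ into a split surjection of finite $k$-group schemes. Now $c_\sigma=\alpha(\sigma)\beta_\sigma^{-1}$ is a cocycle in $H$ with $c(\Delta)=H$. By hypothesis it lifts to a cocycle $c'$ in $G$ with $c'(\Delta)=G$. Then $\psi(\sigma)=c'_\sigma\beta_\sigma$ is a homomorphism lifting $\alpha$, and $\psi(\Delta)=G$. Hence $\psi(\Delta\cap\ker\alpha)=\Phi$.
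\end{proof}

\section{Picard-Vessiot rings and connections}\label{sec PV}

We now express Picard-Vessiot theory in terms of connections, and recall the local theory of singular points.

Let $X$ be a $G$-torsor over $U$, over $F$, or over the completion $F_P$ at a point $P\in C$. A representation $V$ of $G$ gives a vector bundle $V_X=X\times^GV$; we use the same notation for representations of $\bar G$, after base change. A \emph{connection} $\nabla$ on $X$ is a splitting of the Atiyah sequence $0\to\fg_X\to\At(X)\to\Omega^\vee\to0$. Here $\fg=\Lie(G)$, $\Omega$ is the line bundle of differential forms, and $\At(X)$ is the bundle of invariant vector fields. It induces a connection on each $V_X$. The map $\At(X)\to\At(X/N)$ is surjective with kernel $\fn_X$, and the base is affine. So every connection on $X/N$ lifts to a connection $\nabla$ on $X$. The other lifts are the connections $\nabla+a$, for $a$ a section of $\fn_X\otimes\Omega$, where on $V_X$ one adds the action of $a$. If $N$ is finite, the lift is unique.

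Over $F$, a connection on $X=\Spec(R)$ amounts to a $G$-invariant extension of the derivation to $R$, i.e., to a differential torsor in the sense of \cite{BHHW}. We call $R$ \emph{nonsingular on $U$} if the torsor and the connection extend over $U$. Such an extension is unique, because horizontal rational sections of a bundle with connection on $U$ have no poles. A $G$-torsor with connection is called \emph{Picard-Vessiot} if the coordinate ring of its generic fiber is a Picard-Vessiot ring with group $G$. By \cite[Prop.~1.12]{BHHW}, this holds if and only if that ring is differentially simple with constants $k$. So solving $(G\to H,S)$ means finding a lift $X$ of $Y=\Spec(S)$ and a Picard-Vessiot connection on $X$ lifting the one on $Y$.

Let $X=\Spec(R)$ be any $G$-torsor with connection over $F$, and embed $G$ in some $\GL_n$. By Hilbert's Theorem~90, $R=F[Z,\det(Z)^{-1}]$ for a matrix $Z$ on which $G$ acts by right multiplication. The matrix $\partial(Z)Z^{-1}$ is invariant, so it has entries in $F$. Therefore the quotient of $\bar R$ by a maximal differential ideal is a Picard-Vessiot ring over $\bar F$. Its spectrum $X'\subseteq\bar X$ is a torsor under its Galois group $M$, which is thus a closed subgroup of $\bar G$ (\cite[Sections~1.3--1.4]{vdPS}). We call $M$ the \emph{group of the connection}; the choice of ideal will not matter. For a representation $V$ of $\bar G$ we have $V_X=V_{X'}$. By \cite[Thm.~2.33]{vdPS}, the differential submodules of $V_X$ correspond to the $M$-stable subspaces of $V$, and its horizontal elements correspond to $V^M$.

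\begin{lem}\label{group}
With this notation, the following hold for every normal subgroup $N$ of $G$.
\begin{enumerate}
\item $X/N$ is Picard-Vessiot if and only if $M\bar N=\bar G$. In that case $X/N$ is geometrically connected.
\item If $X/N$ is Picard-Vessiot and $X$ is geometrically connected, then $X/N^0$ is Picard-Vessiot.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The closed subscheme $X'/(M\cap\bar N)$ of $\bar X/\bar N$ is Picard-Vessiot, so the group of $X/N$ is the image of $M$. We may thus assume $N=1$. If $M=\bar G$, then $X'=\bar X$. So $\bar R$ is a simple differential domain with constants $\bar k$, and hence $R$ is simple with constants $k$. Conversely, if $R$ is a Picard-Vessiot ring, then so is $\bar R$ by \cite[Prop.~2.3]{BHHP}, and $X'=\bar X$.

(b) Since $\bar X/\bar G^0$ is the spectrum of a field, $X'$ maps onto it, and so $M\bar G^0=\bar G$. By (a), $M\bar N^0$ has finite index in $\bar G$, so it contains $\bar G^0$. Hence $M\bar N^0=\bar G$.
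\end{proof}

Let $Q\in\bar C$ have local parameter $z$, and let $\cP_Q=\bigcup_e\bar k((z^{1/e}))$, with valuation $v=v_Q$ normalized by $v(z)=1$. For a form $\theta=a\,dz/z$ we set $v(\theta)=v(a)$, and we let $\res\theta$ be the constant term of $a$. Thus \emph{forms without a pole have positive valuation}, and $du/u-v(u)\,dz/z$ has positive valuation for all $u\in\cP_Q^\times$.

A differential module $(\cV,\nabla)$ over $\cP_Q$ is \emph{regular singular} if its connection matrix in some basis is $A\,dz/z$ with $A$ constant. By the Levelt--Turrittin theorem (\cite[Ch.~3]{vdPS}), any module has a unique decomposition into submodules
\begin{equation}\label{LT}
\cV=\bigoplus_q\cV_q,\qquad q\in\bigoplus_{j\in\Q_{<0}}\bar k\,z^j,
\end{equation}
such that $\nabla-dq$ is regular singular on $\cV_q$. This grading is compatible with morphisms and tensor products. The \emph{irregularity} of $\cV$ is $-\sum_{q\ne0}v(q)\dim\cV_q$. It is additive in exact sequences and vanishes exactly for regular singular modules. By \eqref{LT}, $\cV$ has a basis $(e_i)$ with upper triangular connection matrix. Replacing $e_i$ by $z^{mi}e_i$ for large $m$, we get a basis in which all off-diagonal entries have positive valuation. We call such a basis \emph{almost diagonal}.

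A torsor with connection is \emph{regular singular at} $P\in C$ if $V_X$ is regular singular at the points above $P$ for one faithful representation $V$, and hence for all $V$. Equivalently, the connection matrix has at most a simple pole in some basis of $V_X$ over $F_P$. This includes nonsingular points.

\begin{lem}\label{local lift}
Let $X$ be a $G$-torsor over $F_P$, and fix a regular singular connection on $X/N$.
\begin{enumerate}
\item Its regular singular lifts to $X$ form a non-empty open subset of the space of all lifts, for the topology of $F_P$.
\item If $N^0$ is unipotent, then all of its lifts are regular singular.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Having at most a simple pole in a given basis is an open condition. For existence, take any lift $\nabla$. Write $F_P=k(P)((z))$, and let $Q$ lie above $P$. For a representation $V$ of $G$, let $\tau_V$ act as $dq$ on the summand of $V_X\otimes\cP_Q$ indexed by $q$. Consider the automorphisms of $\cP_Q$ generated by $\Gal(\bar k/k(P))$ and by multiplying the roots of $z$ by roots of unity. They commute with $d$, permute the elements $q$, and have fixed field $F_P$. By the uniqueness of \eqref{LT} they fix $\tau_V$, which is therefore defined over $F_P$.

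The $\tau_V$ are natural in $V$ and satisfy the Leibniz rule on tensor products. By Tannaka duality they come from an element $\tau\in\fg_X\otimes\Omega$. This element acts as zero when $V$ is a representation of $G/N$, so it lies in $\fn_X\otimes\Omega$. Then $\nabla-\tau$ is a regular singular lift.

(b) By (a), the unique lift to $X/N^0$ is regular singular. The composition factors of any representation of $G$ are representations of $G/N^0$, and irregularity is additive.
\end{proof}

To pass from local to global we use the following form of Riemann--Roch. Recall that every vector bundle on $U$ extends to $C$.

\begin{lem}\label{approx}
Let $\mathcal E$ be a vector bundle on $C$, let $B\subset C$ be finite, and let $O_P\subseteq\mathcal E\otimes F_P$ be non-empty and open for $P\in B$. For each effective divisor $D$ of sufficiently large degree that is disjoint from $B$, there is a rational section of $\mathcal E$ lying in every $O_P$ whose poles outside $B$ are bounded by $D$.
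\end{lem}

\begin{proof}
For some $n$ it suffices to prescribe the section up to order $n$ at the points of $B$. The obstruction lies in $H^1(C,\mathcal E(D-nB))$, which vanishes when $\deg D$ is large.
\end{proof}

We will take $D$ to be either a multiple of a single point or a reduced divisor.

\section{Kernels generated by tori}\label{sec tori}

The goal of this section is to perturb a connection until its group contains a given normal subgroup $N$ that is generated by tori (over $\bar k$). We will arrange that $M\cap\bar N$ contains a maximal torus of $\bar N$, and that its Lie algebra is an ideal. The first two lemmas serve the first purpose. The rank argument in the first one is familiar from the theory of locally linearly dependent operators \cite{BS}.

\begin{lem}\label{generic}
Let $T$ be a torus over a field $K\supseteq\Q$ with $[K:\Q]>\dim T$. Then there is an $h\in\Lie(T)$ such that $d\chi(h)\notin\Q$ for every non-trivial character $\chi$ of $T$ over an algebraic closure $K^a$.
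\end{lem}

\begin{proof}
Let $\Xi$ be the character group tensored with $\Q$. Define $\phi_h\colon\Xi\to K^a/\Q$ by $\chi\mapsto d\chi(h)$, and choose $h$ so that $\phi_h$ has maximal rank. Suppose that $\chi\neq0$ lies in its kernel. As $d\chi(\Lie T)$ is a non-zero $K$-vector space, its image in $K^a/\Q$ has dimension at least $[K:\Q]-1$, which exceeds the rank of $\phi_h$. So $\phi_{h'}(\chi)\notin\phi_h(\Xi)$ for some $h'$. Choose $\chi_i$ such that the $\phi_h(\chi_i)$ form a basis of $\phi_h(\Xi)$. The vectors $\phi_{h+th'}(\chi_i)$ together with $\phi_{h'}(\chi)$ are linearly independent for $t=0$, hence for some $t\in\Q^\times$. They then all lie in the image of $\phi_{h+th'}$, contradicting maximality.
\end{proof}

\begin{lem}\label{torus}
Let $X$ be a $G$-torsor with connection over $F$, with group $M$. Let $V$ be a representation of $\bar G$, and $V'$ a faithful representation of $\bar G/\bar N$. Fix $Q\in\bar C$ and $b\ge0$. Let $I$ be the set of forms over $\cP_Q$ of valuation $>-b$, and put $J=I+\Q\,dz/z$. Suppose that in suitable bases over $\cP_Q$, the connection matrices of $V_X$ and $V'_X$ are congruent modulo $I$ to $\diag(\tau_1,\dots,\tau_m)$ and to $0$, respectively. If the $\tau_i$ generate a group of rank $\ell$ modulo $J$, then $M\cap\bar N$ contains a torus of dimension $\ell$.
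\end{lem}

\begin{proof}
We claim that the composition factors of $V_X\otimes\cP_Q$ are rank one modules $d+\theta_i$ with $\theta_i\equiv\tau_i$ modulo $I$. By \eqref{LT} there is a stable line. It is spanned by a vector $u$ whose coordinates have valuation $\geq0$, with $u_j=1$ for some $j$. The $j$-th coordinate of $\nabla u=\theta u$ gives $\theta\equiv\tau_j$. The remaining basis vectors form a basis of the quotient, in which the connection matrix is congruent to $\diag(\tau_i)_{i\ne j}$. The claim follows by induction. In the same way, $V'_X\otimes\cP_Q$ has composition factors $d+\theta$ with $\theta\in I$.

Applying the construction preceding Lemma~\ref{group} to $X'$ over $\cP_Q$ gives a local Galois group $M_Q\subseteq M$. A character of $M_Q$ determines a rank one module $d+\theta$, with $\theta$ unique up to forms $du/u$, and these lie in $J$. So we obtain a homomorphism $\lambda$ from the character group of $M_Q$ to the group of forms modulo $J$. By the claim, its image has rank at least $\ell$.

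The group $M_Q/(M_Q\cap\bar N)$ acts faithfully on $V'$ by triangular matrices. Its character group is therefore generated by the diagonal entries, and $\lambda$ kills these. Thus $\lambda$ kills every character that is trivial on $M_Q\cap\bar N$. Hence the character group of $M_Q\cap\bar N$ has rank at least $\ell$, and its maximal tori have dimension at least $\ell$.
\end{proof}

The next proposition is the main tool of the paper. The degree of a rational function means the degree of its divisor of poles.

\begin{prop}\label{key}
Let $(\cV,\nabla)$ be a differential module over $\bar F$, let $h$ be a semisimple $\bar F$-linear endomorphism of $\cV$, and let $\eta\ne0$ be a rational form on $\bar C$. There exist a finite set $B\subset\bar C$ and an integer $n\geq1$ with the following property. For each $f\in\bar F^\times$ with $|v_Q(f)|\geq n$ for all $Q\in B$, there is a $c\in\Q^\times$ such that every subspace of $\cV$ stable under $\nabla+cf\eta h$ is stable under both $h$ and $\nabla$.
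\end{prop}

\begin{proof}
It is enough to obtain stability under $h$. Let $h$ act as a derivation on the exterior algebra of $\cV$. This action is semisimple, and a subspace is $h$-stable if its top exterior power is. So we need only consider lines. Passing to a finite cover of $\bar C$ does not decrease $|v_Q(f)|$, so we may also assume that $h$ is diagonalizable. We will show that a stable line has bounded height, and deduce that it is $h$-stable.

\emph{Step 1: Local bases.} Fix a basis of eigenvectors of $h$, called the global basis. Let $B$ be a non-empty finite set containing the poles of the connection matrix of $\nabla$ in that basis. For $Q\in B$ we fix two bases of $\cV\otimes\cP_Q$. The first is almost diagonal for $\nabla$. For the second, note that $\nabla$ followed by the projection onto an eigenspace of $h$ is a connection on that eigenspace. Take an almost diagonal basis for each of these connections, and form their union. All these bases are defined over $\bar k((z^{1/e}))$ for a single $e$. None of these choices depends on $n$.

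Given $f$, the \emph{local basis} at $Q$ is the global basis if $Q\notin B$. If $Q\in B$, it is the first basis when $v_Q(f)\ge n$, and the second when $v_Q(f)\le-n$.

\emph{Step 2: Residues.} Let $c\in\Q^\times$, and suppose that $w\neq0$ satisfies
\begin{equation}\label{line}
\nabla w+cf\eta\,hw=\theta w
\end{equation}
for a rational form $\theta$. Fix $Q$ and work in the local basis, in which $\nabla$ has matrix $\omega$. Let $m_Q$ be the least valuation of a coordinate of $w$. Say it is attained by $w_j$, and put $u=w/w_j$ and $\theta_Q=\theta-dw_j/w_j$. Then $v(u_i)\ge0$ for all $i$, $u_j=1$, and
\begin{equation}\label{local}
du+\omega u+cf\eta\,hu=\theta_Q u,\qquad \res\theta_Q=\res_Q\theta-m_Q.
\end{equation}
When the local basis consists of eigenvectors, let $\lambda_i$ be the eigenvalues. In that case the $j$-th coordinate of \eqref{local} reads $\theta_Q=cf\lambda_j\eta+(\omega u)_j$. We claim that if $n$ is large enough in terms of the choices in Step~1, then
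\[
\res\theta_Q=\begin{cases}
c\res_Q(f\lambda_j\eta)&\text{if }Q\notin B,\\
\res\omega_{jj}&\text{if }Q\in B,\ v_Q(f)\ge n,\\
c\res_Q(f\lambda_j\eta)+\res\omega_{jj}&\text{if }Q\in B,\ v_Q(f)\le-n.
\end{cases}
\]
In the first case, all entries of $\omega$ have positive valuation. In the second, this holds for the off-diagonal entries of $\omega$ and, for large $n$, for all entries of $f\eta h$. In the third case, choose $b\ge0$ such that all entries of $\omega$ have valuation $\ge-b$. The $i$-th coordinate of \eqref{local} gives
\[
cf\eta\,(\lambda_i-\lambda_j)\,u_i=(\omega u)_j\,u_i-(\omega u)_i-du_i,
\]
and the right side has valuation $\ge-b$. So for large $n$ we have $v(u_i)>b$ whenever $\lambda_i\ne\lambda_j$. If $\lambda_i=\lambda_j$ and $i\ne j$, then $v(\omega_{ji})>0$ by the choice of basis. Hence $(\omega u)_j-\omega_{jj}$ has positive valuation, which proves the claim.

\emph{Step 3: The choice of $c$.} Since $\sum_Q\res_Q\theta=0$, summing over $Q$ gives
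\[
-\sum_Q m_Q=c\rho+\sigma.
\]
Here $\sigma=\sum_{Q\in B}\res\omega_{jj}$ lies in a finite set $\Sigma\subset\bar k$ depending only on Step~1. The element $\rho$ lies in a finite set $\Sigma_f\subset\bar k$ that depends on $f$, but not on $c$ or $w$. The left side lies in $\frac1e\Z$. For fixed $\rho\ne0$ and $\sigma$, only finitely many rational numbers $c\in(0,1)$ satisfy $c\rho+\sigma\in\frac1e\Z$. Choose $c\in(0,1)$ avoiding these values for all $\rho\in\Sigma_f\smallsetminus\{0\}$ and $\sigma\in\Sigma$. Then $-\sum m_Q\in\Sigma$ for every solution $w$ of \eqref{line}.

\emph{Step 4: Conclusion.} From now on let $w_i$ denote the coordinates in the global basis, scaled so that one of them is $1$. The number $\min_iv_Q(w_i)$ equals $m_Q$ outside $B$, and differs from it by a bounded amount on $B$. By Step~3, the degrees $\deg w_i\le-\sum_Q\min_lv_Q(w_l)$ are bounded independently of $n$, $f$ and $w$. By \eqref{line},
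\[
(\nabla w/\eta)\wedge w=-cf\cdot hw\wedge w.
\]
Suppose $hw\wedge w\ne0$. Then $cf$ is a quotient of two polynomials in the $w_i$ and the $dw_i/\eta$, taken from a fixed finite list. The degree of a sum, product or quotient is at most the sum of the degrees. Also $\deg(dw_i/\eta)$ is at most $2\deg w_i$ plus the number of zeros of $\eta$. Hence $\deg f\le n_1$ for a constant $n_1$ independent of $n$, $f$ and $w$. But $\deg f\ge n$, since $B$ is non-empty. So if $n>n_1$, then $hw\wedge w=0$, and the line is $h$-stable.
\end{proof}

\begin{prop}\label{toral}
Suppose that $N$ is generated by tori. Let $(X,\nabla)$ be a $G$-torsor with connection over $U$ such that $X/N$ is Picard-Vessiot, and let $P_\infty\in C\smallsetminus U$. Then there is a rational section $a$ of $\fn_X\otimes\Omega$ such that $\nabla+a$ is Picard-Vessiot. One can require either one of the following.
\begin{enumerate}
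\item $a$ has no pole on $U$, and is arbitrarily close to $0$ at the points of $C\smallsetminus U$ other than $P_\infty$.
\item $a$ has at most simple poles on $U$, and is arbitrarily close to $0$ at all points of $C\smallsetminus U$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $N\ne1$; let $\ell$ be its rank. Twisting $N$ by $X$ gives a group scheme $N_X$ over $U$ with Lie algebra $\fn_X$. Its generic fiber $N'$ is connected. So $N'$ has a maximal torus defined over $F$, and $N'(F)$ is Zariski dense (\cite[18.2, 18.3]{Borel}). Choose maximal $F$-tori $T_1,\dots,T_s$ generating a subgroup of the largest possible dimension. That subgroup contains all maximal $F$-tori, so it is normalized by $N'(F)$ and is therefore normal. Since maximal tori are geometrically conjugate, it equals $N'$. Choose $h_i\in\Lie(T_i)$ as in Lemma~\ref{generic}. Distinct characters of $T_i$ take distinct values on $h_i$, so a subspace of $\fn_X\otimes\bar F$ that is stable under $\ad h_i$ is stable under $T_i$. Fix a rational form $\eta\ne0$ on $C$.

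In case (a) put $\nabla_0=\nabla$. In case (b) choose $P_0\in U$ with $[k(P_0):\Q]>\ell$; such a point exists also when $k$ is a number field, as $C$ then has points of arbitrarily large degree. Choose a maximal torus $T_0$ in the fiber of $N_X$ at $P_0$, and $h_0\in\Lie(T_0)$ as in Lemma~\ref{generic}. By Lemma~\ref{approx} there is a section $a_0$ satisfying the conditions in (b) and having residue $h_0$ at $P_0$. Put $\nabla_0=\nabla+a_0$.

We now define $\nabla_i=\nabla_{i-1}+c_if_i\eta h_i$ for $i=1,\dots,s$. Apply Proposition~\ref{key} to $(\fn_X\otimes\bar F,\nabla_{i-1})$ and $\ad h_i$. Let $B_i\subset C$ be a finite set containing the image of the resulting set $B$, the poles of $\eta h_i$, the set $C\smallsetminus U$, and in case (b) the point $P_0$. In case (a), let $f_i\in F$ be a high power of a non-constant function that vanishes on $B_i\smallsetminus\{P_\infty\}$ and has its only pole at $P_\infty$. In case (b), let $f_i\in F^\times$ vanish to high order on $B_i$ and have only simple poles. Such functions exist by Lemma~\ref{approx}. Let $c_i$ be given by Proposition~\ref{key}. Then $a=\nabla_s-\nabla$ satisfies (a) or (b), respectively, and in case (b) its residue at $P_0$ is still $h_0$.

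Let $M$ be the group of $\nabla_s$. By descending induction on $i$, every $\nabla_s$-stable subspace of $\fn_X\otimes\bar F$ is stable under all $\ad h_i$. Hence it is stable under $N'$, and is an ideal. Applying this to the twist of the $M$-stable subspace $\Lie(M\cap\bar N)$, we see that $(M\cap\bar N)^0$ is normal in $\bar N$.

Next we verify the hypotheses of Lemma~\ref{torus}, with $V$ and $V'$ faithful. In case (a), let $Q$ lie above $P_\infty$. Choose a basis of $V_X\otimes\cP_Q$ consisting of weight vectors for $T_s$. Its weights $\chi_j$ generate the character group of $T_s$. Choose any basis of $V'_X$, and choose $b$ so that the matrices of $\nabla_{s-1}$ in both bases have entries in $I$. For $\nabla_s$ we may then take $\tau_j=c_sf_s\,d\chi_j(h_s)\eta$. For non-trivial $\chi$, the elements $d\chi(h_s)$ are non-zero and lie in a finite-dimensional $\bar k$-subspace of $\cP_Q$, so they have only finitely many valuations. Neither these nor $b$ depend on $f_s$. So we may take the pole of $f_s$ to be of such high order that $v(f_s\,d\chi(h_s)\eta)<-b$ for all non-trivial $\chi$. Then the $\tau_j$ generate a group of rank $\ell$ modulo $J$.

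In case (b), let $Q$ lie above $P_0$ and take $b=0$. Use local bases of the two bundles at $Q$, where that of $V_X$ reduces to a basis of weight vectors for $T_0$. Then $\tau_j=d\chi_j(h_0)\,dz/z$, and these generate a group of rank $\ell$ modulo $J$ by the choice of $h_0$.

In both cases the normal subgroup $(M\cap\bar N)^0$ of $\bar N$ contains a maximal torus, so it equals $\bar N$. By Lemma~\ref{group}(a), $M=M\bar N=\bar G$ and $\nabla_s$ is Picard-Vessiot.
\end{proof}

\section{Embedding problems with prescribed singularities}\label{sec sing}

In this section we prove Theorem~\ref{B}. In view of Proposition~\ref{toral}, what is left is the case of unipotent kernels, which is where the inequality \eqref{ineq} arises.

For a bundle with connection $\cV$ on $\bar U$, let $H^0_\dR(\cV)$ and $H^1_\dR(\cV)$ be the kernel and cokernel of $\nabla$ on global sections. Let $\Irr(\cV)$ be the sum of its irregularities at the points of $\bar C$. Deligne's index formula \cite[II.6.21]{Del} states that
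\begin{equation}\label{index}
\dim H^1_\dR(\cV)-\dim H^0_\dR(\cV)=(2g-2+r)\operatorname{rank}\cV+\Irr(\cV).
\end{equation}
Let $Y$ be an $H$-torsor with connection, $X$ a lift of the torsor $Y$, and $W$ a representation of $\bar G/\bar N^0$. The connection lifts uniquely to $X/N^0$, and we put $\Irr(W)=\Irr(W_X)$. This does not depend on $X$. Indeed, any two lifts of $Y$ to $G/N^0$ become isomorphic over the algebraically closed field $\cP_Q$, and the isomorphism respects the connections by uniqueness.

Now let $(X,\nabla)$ be a $G$-torsor with connection over $U$, with group $M$, and let $W$ be a representation of $\bar G$. A class $\xi$ in the algebraic group cohomology $H^1(\bar G,W)$ is an extension $0\to W\to E\to\bar k\to0$ of representations. Choose a section $s$ of $E_X$ over $\bar U$ that maps to $1$. Sending $\xi$ to the class of $\nabla s$ defines a linear map
\[
\kappa_\nabla\colon H^1(\bar G,W)\to H^1_\dR(W_X).
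\]
The class vanishes if and only if $s$ can be chosen horizontal, i.e., if and only if $E^M\to\bar k$ is surjective. Thus
\begin{equation}\label{kernel}
\ker\kappa_\nabla=\ker\big(H^1(\bar G,W)\to H^1(M,W)\big).
\end{equation}

\begin{prop}\label{unipotent}
Suppose that $N$ is unipotent. Let $X$ be a $G$-torsor over $U$, with a Picard-Vessiot connection on $X/N$. Assume that $\dim H^1(\bar G,W)\le\dim H^1_\dR(W_X)$ for every simple quotient $W$ of $\bar\fn$. Then the connection lifts to a Picard-Vessiot connection on $X$ over $U$.
\end{prop}

\begin{proof}
Note that $\bar N$ acts trivially on each such $W$. Fix a lift $\nabla$ and one $W$. For a class $\xi$ with extension $E$, let $\phi_\xi\colon\bar\fn\to W$ be given by the action on any vector of $E$ that maps to $1$. This map is $\bar G$-equivariant and depends linearly on $\xi$. For a section $a$ of $\fn_X\otimes\Omega$ over $\bar U$ we have
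\begin{equation}\label{affine}
\kappa_{\nabla+a}(\xi)=\kappa_\nabla(\xi)+[\phi_\xi(a)].
\end{equation}
The kernel of $\xi\mapsto\phi_\xi$ is the subspace $H^1(\bar H,W)$. On it, $\kappa_{\nabla+a}$ is independent of $a$, and it is injective by \eqref{kernel} because the group of $\nabla$ maps onto $\bar H$.

Let $\xi_1,\dots,\xi_m$ be a basis of a complement to $H^1(\bar H,W)$. The $\phi_{\xi_i}$ are linearly independent, so by Schur's lemma they define a surjection $\bar\fn\to W^m$. As $\bar U$ is affine, \eqref{affine} shows that the classes $\kappa_{\nabla+a}(\xi_i)$ can be prescribed arbitrarily. By the assumed inequality, $\kappa_{\nabla+a}$ is therefore injective for some $a=a_W$.

There are finitely many $W$ up to isomorphism. Choose a finite-dimensional $k$-space $A$ of sections over $U$ such that $A\otimes_k\bar k$ contains every $a_W$. For each $W$, injectivity of $\kappa_{\nabla+a}$ is a non-empty Zariski open condition on $a\in A\otimes_k\bar k$. As $k$ is infinite, some $a\in A$ satisfies all these conditions.

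Let $M$ be the group of $\nabla+a$, so that $\bar NM=\bar G$. Suppose that $M\ne\bar G$. Then $M\cap\bar N$ is a proper subgroup of the nilpotent group $\bar N$, so its image in the vector group $\bar N/[\bar N,\bar N]$ is a proper subspace. This subspace is stable under $M$, hence under $\bar G$. So there is an equivariant surjection $p\colon\bar N\to W$ that kills $M\cap\bar N$, with $W$ a simple quotient of $\bar\fn$. The formula $nm\mapsto p(n)$, for $n\in\bar N$ and $m\in M$, gives a well-defined algebraic cocycle $\bar G\to W$ that vanishes on $M$. It is not a coboundary, since coboundaries vanish on $\bar N$. By \eqref{kernel}, this contradicts the injectivity of $\kappa_{\nabla+a}$.
\end{proof}

The following theorem contains Theorem~\ref{B}. It also shows that the lift can be prescribed.

\begin{thm}\label{thm sing}
Let $Y$ be a Picard-Vessiot $H$-torsor over $U$, and let $X$ be a $G$-torsor over $U$ that lifts $Y$.
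\begin{enumerate}
\item The connection on $Y$ lifts to a Picard-Vessiot connection on $X$ over $U$ if and only if $X$ is geometrically connected and \eqref{ineq} holds for every simple quotient $W$ of $\bar\fn/[\bar\fn,\bar\fn]$.
\item In that case, given $P_\infty\in C\smallsetminus U$, this connection can be chosen regular singular at every point $P\ne P_\infty$ at which $Y$ is regular singular.
\end{enumerate}
\end{thm}

\begin{proof}
Geometric connectedness is necessary by Lemma~\ref{group}(a), so we assume it. Then $X/N^0$ is Picard-Vessiot by Lemma~\ref{group}(b). The modules $W$ in question are representations of $\bar G/\bar N^0$, so $H^0_\dR(W_X)=W^{\bar G}$. By \eqref{index}, the inequality \eqref{ineq} therefore says that
\[
\dim H^1(\bar G,W)\le\dim H^1_\dR(W_X).
\]
If $\nabla$ is a Picard-Vessiot lift, then $\kappa_\nabla$ is injective by \eqref{kernel}, and this inequality holds.

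Conversely, assume the inequalities. The subgroup of $\bar N$ generated by all tori is Galois stable and normal in $\bar G$. So it comes from a normal $k$-subgroup $L$ of $G$, and $N^0/L$ is unipotent. Every simple quotient $W$ of $\Lie(\bar N^0/\bar L)$ is a quotient of $\bar\fn/[\bar\fn,\bar\fn]$, and $H^1(\bar G/\bar L,W)$ embeds in $H^1(\bar G,W)$. So Proposition~\ref{unipotent} lifts the connection on $X/N^0$ to a Picard-Vessiot connection on $X/L$ over $U$. By Lemma~\ref{local lift}(b), it is regular singular wherever $Y$ is.

Lift this connection to $X$ over $U$. By Lemma~\ref{local lift}(a) and Lemma~\ref{approx}, with $D$ a multiple of $P_\infty$, we can choose the lift to be regular singular at all the points named in (b). Now apply Proposition~\ref{toral}(a) to $L$. If the perturbation is close enough to $0$ at the points of $C\smallsetminus U$ other than $P_\infty$, the resulting Picard-Vessiot connection satisfies (b), again by Lemma~\ref{local lift}(a).
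\end{proof}

\begin{cor}\label{cor connected}
Let $k$ be any field of characteristic zero.
\begin{enumerate}
\item Consider a split problem with connected kernel $N$, with $S$ nonsingular on $U$. It has a proper solution nonsingular on $U$ if and only if the inequalities \eqref{ineq} hold. Such a solution always exists if $N$ is generated by tori, for instance if $N$ is reductive.
\item A connected $k$-group $G$ is the group of a Picard-Vessiot ring nonsingular on $U$ if and only if $\dim\Hom(G,\Ga)\le2g+r-1$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), the section $H\to G$ gives a lift $Y\times^HG$, which is geometrically connected because $Y$ and $N$ are. Apply Theorem~\ref{thm sing} and Proposition~\ref{toral}(a). For (b), take $H=1$. The only possible $W$ is the trivial module, for which $H^1(\bar G,W)=\Hom(\bar G,\Ga)$ and $\Irr(W)=0$. If it does not occur, then $\Hom(G,\Ga)=0$.
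\end{proof}

\begin{ex}
Let $G=\Ga^n\rtimes\Gm$, with $\Gm$ acting by the square of the standard character. Let $H=\Gm$ and $S=k(x)[e^{x^d},e^{-x^d}]$, where $n,d\ge1$. There is a single module $W$. It has dimension one, with $W^{\bar G}=0$, $\dim H^1(\bar G,W)=n$ and $\Irr(W)=d$. So \eqref{ineq} reads $n\le r-2+d$. The least possible number of singular points of a solution in $\bar k$ is thus $\max(0,n-d+1)$, and they can be placed at any Galois-stable set of that size. For $n=d=1$ this is the embedding problem of \cite[Ex.~4.3]{BHHP}; it is solvable over $\Q(x)$ with exactly one finite singular point.
\end{ex}

\section{Differential embedding problems over large fields}\label{sec main}

We now allow the singular set to grow, and combine the previous sections. Part (b) of the next theorem contains Theorem~\ref{A}.

\begin{thm}\label{main}
Let $(G\to H,S)$ be a differential embedding problem over $F$, and put $Y=\Spec(S)$.
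\begin{enumerate}
\item For any $k$ of characteristic zero, there is a proper solution if and only if $Y$ has a geometrically connected lift. Every such lift underlies a proper solution that is regular singular wherever $S$ is.
\item If $k$ is large, or if $N$ is connected, then such a solution exists if and only if $Y$ has a lift. This is the case whenever the problem is split.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Necessity follows from Lemma~\ref{group}(a). Let $X$ be a geometrically connected lift, and let $L\subseteq N$ be as in the proof of Theorem~\ref{thm sing}. Choose $U$ so small that $X$ and the connection on $X/N=Y$ extend over $U$. Shrinking $U$ increases $r$, so we may also assume the finitely many inequalities \eqref{ineq} for $G/L\to H$. Theorem~\ref{thm sing} gives a Picard-Vessiot connection on $X/L$ over $U$ that lifts the one on $Y$. By Lemma~\ref{local lift}(b), it is regular singular wherever $Y$ is.

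Lift it to a connection on $X$ over $U$. Apply Lemma~\ref{local lift}(a) and Lemma~\ref{approx}, this time with $D$ reduced. They allow us to add a section of $\Lie(L)_X\otimes\Omega$, with at most simple poles on $U$, so that the lift becomes regular singular wherever $Y$ is. Remove these poles from $U$, and apply Proposition~\ref{toral}(b) to $L$. The resulting connection is Picard-Vessiot and has at most simple poles on the new $U$. If the perturbation is close enough to $0$ at the remaining points, then the connection stays regular singular at each of those where it was so before.

(b) The torsor $Y$ is geometrically connected by Lemma~\ref{group}(a). If $N$ is connected, then every lift is geometrically connected. If $k$ is large and $Y$ has a lift, then it has a geometrically connected one by Theorem~\ref{pop} and Proposition~\ref{connected lift}. So (a) applies. For a split problem, $Y\times^HG$ is a lift.
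\end{proof}

Taking $H=1$ gives:

\begin{cor}\label{cor inverse}
If $k$ is a large field of characteristic zero, then every linear algebraic group over $k$ is the differential Galois group of a regular singular equation over $F$.
\end{cor}

The next corollary identifies the fields of constants for which the conclusion of Theorem~\ref{A} holds on the line.

\begin{cor}\label{cor equiv}
For a field $k$ of characteristic zero, the following are equivalent.
\begin{enumerate}
\item Every finite split embedding problem over $k(x)$ has a regular solution.
\item Every differential embedding problem over $k(x)$ whose torsor lifts has a proper solution with no new irregular singular points.
\item Every split differential embedding problem over $k(x)$ has a proper solution.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{connected lift} and Theorem~\ref{main}(a), (a) implies (b); and (b) implies (c). Assume (c). A geometrically connected torsor under a finite $k$-group scheme is the spectrum of a field with constants $k$, so it is Picard-Vessiot. Since proper solutions are geometrically connected, the hypothesis of Proposition~\ref{converse} holds, and (a) follows.
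\end{proof}

Finally, for algebraically closed $k$ the first condition in Theorem~\ref{B} also becomes numerical. This sharpens \cite[Thm.~A]{FW} by giving the exact number of singular points that a solution requires.

\begin{cor}\label{cor closed}
Let $k$ be algebraically closed of characteristic zero, and let $S$ be nonsingular on $U$. Then $(G\to H,S)$ has a proper solution nonsingular on $U$ if and only if $\pi_0(G)$ can be generated by $2g+r-1$ elements and the inequalities \eqref{ineq} hold.
\end{cor}

\begin{proof}
We first show that torsors over $U$ lift along any surjection $G_1\to G_2$ of linear algebraic groups. We may assume that no proper closed subgroup of $G_1$ maps onto $G_2$. Let $A$ be the kernel. By the Frattini argument, the Borel subgroups of $A^0$ and the Sylow subgroups of $A/A^0$ are normal, so $A$ is solvable. Filtering by characteristic subgroups, we may assume that $A$ is a vector group, a finite abelian group, or a torus. The obstruction to lifting then lies in the \'etale cohomology group $H^2(U,A')$, where $A'$ is the twist of $A$ by the given torsor. In the first two cases this group vanishes because $U$ is an affine curve over an algebraically closed field. In the third, $A'$ splits over a finite \'etale cover of some degree $n$, on which $H^2$ vanishes by Tsen's theorem. So $H^2(U,A')$ is killed by $n$, and is thus a quotient of $H^2(U,A'[n])=0$.

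The \'etale fundamental group of $U$ is free profinite of rank $2g+r-1$. If $X$ is a connected lift of $Y$, then $X/G^0$ is a connected Galois cover, so $\pi_0(G)$ has that many generators. Conversely, suppose that it does. By Gasch\"utz's lemma \cite[Lemma~17.7.2]{FJ}, every generating tuple of $\pi_0(H)$ of that length lifts to one of $\pi_0(G)$. So $Y/H^0$ lifts to a connected $\pi_0(G)$-torsor $Z$ over $U$. Then $Y\times_{Y/H^0}Z$ is a torsor under the quotient $H\times_{\pi_0(H)}\pi_0(G)$ of $G$, and by the first paragraph it lifts to a $G$-torsor $X$. This $X$ is connected because $X/G^0\cong Z$. The corollary now follows from Theorem~\ref{thm sing}.
\end{proof}

\end{document}
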